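\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Quantitative weak mixing from repetitivity]
{Quantitative weak mixing from repetitivity:\\ a short proof for random substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

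\begin{abstract}
Trevi\~no proved a power saving for twisted ergodic integrals on almost every deformation of a typical globally random substitution tiling of $\R^d$, provided that renormalization has more than $d$ positive Lyapunov exponents on first cohomology. This paper gives a short proof. The substitutions serve only to verify two properties of a single tiling space: linear repetitivity at most scales, and polynomial growth of the primitives of closed forms in $d+1$ independent directions. The rest is one averaging argument and one covering argument. The simple word, postal and moment hypotheses of the original theorem are not needed, and bounds uniform in the spectral parameter follow for all Lipschitz functions of zero average.
\end{abstract}

\maketitle
\tableofcontents

\begin{center}
\begin{tabular}{|p{1.15in}|p{4.1in}|p{.55in}|}
\hline
\multicolumn{3}{|c|}{Index of Notation}\\
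\hline
Symbol & Meaning & Section\\
\hline
$\T\sim_r\T'$ & Agreement of two tilings on the ball $B_r$ & \S\ref{subsec:tilings}\\
$\Rep(r)$ & Repetitivity function & \S\ref{subsec:tilings}\\
$\var_r g$ & Variation of $g$ among tilings which agree on $B_r$ & \S\ref{subsec:tilings}\\
$I_\omega$, $\|\omega\|_R$ & Primitive of a closed form, and its size at scale $R$ & \S\ref{subsec:forms}\\
$V$, $b$ & A space of representatives of $H^1(\Omega;\R)$, and its dimension & \S\ref{subsec:forms}\\
$\mathcal M$, $\Omega^{\dd}$, $h$ & Deformation classes, deformed space, deformation map & \S\ref{subsec:deform}\\
$\Phi_x^{(n)}$, $L_n$ & Composition of $n$ substitutions, and its expansion factor & \S\ref{subsec:random}\\
$U_t$ & Translation operators twisted by a closed form & \S\ref{sec:criterion}\\
\hline
\end{tabular}
\end{center}

\section{Introduction and statement of results}

An ergodic action $\varphi_t$ of $\R^d$ on a probability space $\Omega$ is weakly mixing when no spectral measure has an atom away from the origin. Here the \textbf{spectral measure} $\mu_f$ of $f\in L^2$ is defined by $\langle f\circ\varphi_t,f\rangle=\int e^{2\pi\imath\langle\lambda,t\rangle}\,d\mu_f(\lambda)$. \textbf{Quantitative} weak mixing asks for more, namely a positive lower bound for the \textbf{lower local dimension}
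$$d_f^-(\lambda)=\liminf_{r\to0^+}\frac{\log\mu_f(B_r(\lambda))}{\log r}.$$
By an observation of Hof \cite{Hof}, such a bound follows from a power saving in the \textbf{twisted ergodic integrals}
$$\mathcal S_R^{\T}(f,\lambda)=\int_{C_R(0)}e^{-2\pi\imath\langle\lambda,t\rangle}f\circ\varphi_t(\T)\,dt,\qquad C_R(0)=[-R,R]^d,\quad \T\in\Omega.$$

For $d=1$, power savings were obtained by Bufetov and Solomyak for typical suspensions over non-Pisot substitutions \cite{BS14}, and by Forni \cite{Forni} and Bufetov--Solomyak \cite{BS21} for typical translation flows of any genus at least two. In higher dimensions the role of the roof function is played by the shapes of the tiles. Clark and Sadun \cite{CS} showed that changes of shape are parametrized by $H^1(\Omega;\R^d)$, and gave conditions under which a typical one is topologically weakly mixing. Trevi\~no \cite{Tre} then proved a power saving for typical deformations of tilings built from a random sequence of substitutions. That theorem is the subject of this paper. Its case of a single substitution is discussed, with examples and an outline of the proof, in \cite{SoT}. Related results for undeformed self-affine tilings and for substitutions of Salem type are in \cite{MM} and \cite{MS}.

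The proof in \cite{Tre}, which is the only one I know of, follows the two-step plan of \cite{BS21}. First, a large cube is cut into supertiles of all levels, and the integrals over supertiles are bounded through products of twisted substitution matrices. This gives a quantitative form of Veech's criterion \cite{Veech}: there is a power saving if a certain orbit of an integer cocycle is often far from a lattice. Second, the parameters which fail the criterion are excluded by counting sequences of nearest lattice points, with the help of a large deviation estimate. This counting goes back to Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane}; its vector form comes from \cite{AF,Forni,BS21}. When $d>1$, three cocycles have to be related to one another: those on tile counts, on return vectors and on first cohomology.

The two-step plan is kept here, but both steps are carried out in one fixed tiling space, with no supertiles, matrices or lattice coordinates. A deformation and a spectral parameter together determine a closed pattern-equivariant $1$-form $\omega$, whose primitive is the phase in the twisted integral. At each scale, consider the integrals of $\omega$ between two occurrences of a large patch. There is a dichotomy.
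\begin{enumerate}
\item If one of these integrals is far from $\Z$, then the two occurrences partly cancel. By repetitivity this happens everywhere, so averaging at that scale contracts the supremum norm (Lemma \ref{lem:cancel}).
\item If they are all close to $\Z$ for each of two nearby forms, then the distance between the primitives at most \emph{triples} on passing to the next scale, no matter how large the ratio $K$ of consecutive scales is (Lemma \ref{lem:slow}).
\end{enumerate}
When $K$ is large, (2) implies that the forms which rarely satisfy (1) are covered by very few small sets, and a typical deformation avoids them. Observation (2) is the main new point. It takes the place of the integer cocycles and of the large deviation estimate.

\subsection{Statement of results}
Full definitions are in \S\ref{sec:background}. Let $S_1,\dots,S_N$ be uniformly expanding compatible substitution rules on prototiles $t_1,\dots,t_M\subset\R^d$. A point $x\in\Sigma_N=\{1,\dots,N\}^{\Z}$ prescribes an order in which to apply them, and hence a tiling space $\Omega_x$. The substitutions induce a linear cocycle $\Phi_x^*$ on the spaces $H^1(\Omega_x;\R)$, and $Z_x^+$ denotes the sum of its Oseledets spaces with positive exponents. An open set $\mathcal M_x\subset H^1(\Omega_x;\R^d)$ parametrizes the deformations $\Omega_x^{\dd}$ of $\Omega_x$. The norm $\|f\|_{\Lip}$ is the sum of $\|f\|_\infty$ and the Lipschitz constant of $f$.

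\begin{theorem}\label{thm:main}
Let $\mu$ be a minimal, shift-invariant, ergodic probability measure on $\Sigma_N$ such that $\log^+\|\Phi_x^*\|\in L^1_\mu$ and $\dim Z_x^+>d$. There are $\alpha\in(0,1)$ and $\vartheta>1$, depending only on the rules and on $\mu$, with the following property. For $\mu$-almost every $x$ and Lebesgue-almost every class in $\mathcal M_x$, there are a good representative $\dd$ of the class and a constant $C$ such that
\begin{equation}\label{eqn:main}
|\mathcal S_R^{\T}(f,\lambda)|\le C\|f\|_{\Lip}R^{d-\alpha}
\end{equation}
for all Lipschitz $f:\Omega_x^{\dd}\to\R$ and all $\T\in\Omega_x^{\dd}$, whenever $B\ge1$, $B^{-1}\le|\lambda|\le B$ and $R\ge B^\vartheta$. Consequently $d_f^-(\lambda)\ge2\alpha$ for all $\lambda\ne0$.
\end{theorem}

For functions of zero average, the restriction on $\lambda$ can be removed at little cost.

\begin{theorem}\label{thm:uniform}
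Let $x$ and $\dd$ be as in Theorem \ref{thm:main} and put $\alpha'=\alpha/(2\vartheta)$. There is a constant $C$ such that, for all Lipschitz $f:\Omega_x^{\dd}\to\R$ of zero average, $g\in L^2$, $\T\in\Omega_x^{\dd}$, $\lambda\in\R^d$ and $R\ge1$,
$$|\mathcal S_R^{\T}(f,\lambda)|\le C\|f\|_{\Lip}R^{d-\alpha'},\qquad
\int_{C_R(0)}|\langle f\circ\varphi_t,g\rangle|\,dt\le C\|f\|_{\Lip}\|g\|_{L^2}R^{d-\alpha'/2}.$$
Consequently $d_f^-(\lambda)\ge2\alpha'$ for all $\lambda\in\R^d$.
\end{theorem}

\begin{remark}
A few comments on the statements and on the sources of the argument.
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Tre}, with $R_0(x)=1$ and with $\vartheta$ independent of $x$. That theorem assumes that $\mu$ is positively simple, which implies that it is minimal. It also assumes that $\mu$ is postal, and that the cocycle induced on a cylinder satisfies a conditional moment bound. Of these three assumptions only minimality is retained here. The case $N=1$ is that of a single primitive substitution.
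\item Theorem \ref{thm:uniform} contains \cite[Theorem 1.2]{Tre}, in which the leafwise derivatives of the functions are also required to be Lipschitz.
\item After \S\ref{sec:renorm}, only conditions (R) and (G) of that section are used. Both conclusions therefore hold for any linearly repetitive tiling space which has finite-dimensional first cohomology and satisfies (G).
\item Extracting a gain from two terms which differ by a return vector is the basic estimate of \cite{BS14}, and iterating such gains in a norm is in the spirit of Dolgopyat \cite{Dol}. The count in \S\ref{sec:EK} is a variant of the Erd\H{o}s--Kahane argument. Lemma \ref{lem:good} is due to Julien and Sadun \cite{JS}. The untwisted estimate in \S\ref{sec:uniform} is of the kind proved for linearly repetitive sets by Lagarias and Pleasants \cite{LP}. All of these steps are proved below.
\end{enumerate}
\end{remark}

Section \ref{sec:background} sets up the objects which appear in the theorems. Conditions (R) and (G) are verified in \S\ref{sec:renorm}. The two halves of the dichotomy are treated in \S\ref{sec:criterion} and \S\ref{sec:EK}, and they are combined in \S\ref{sec:proofs} to prove Theorem \ref{thm:main}. Theorem \ref{thm:uniform} is deduced in \S\ref{sec:uniform}.

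\section{Background: Tilings, cohomology and deformations}\label{sec:background}

Write $B_r$ for the closed ball of radius $r$ about $0\in\R^d$, and $\ee(z)=e^{-2\pi\imath z}$.

\subsection{Tilings and tiling spaces}\label{subsec:tilings}
Tiles are translates of finitely many labelled prototiles, each of which is compact and is the closure of its interior. A \textbf{patch} is a finite set of tiles of a tiling. A tiling has \textbf{finite local complexity} if, up to translation, it has finitely many patches of diameter below any given bound. It is \textbf{repetitive} if the copies of each of its patches are relatively dense. A \textbf{tiling space} $\Omega$ will always be the orbit closure, under $\varphi_t(\T)=\T-t$, of a tiling with these two properties. It is compact.

Write $\T\sim_r\T'$ if $\T$ and $\T'$ have the same tiles meeting $B_r$. In the usual tiling metric, two tilings are close when they agree on a large ball after a small translation. This metric satisfies
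\begin{equation}\label{eqn:metric}
\dist(\T,\T')\le 1/r\ \text{ if }\T\sim_r\T',\qquad \dist(\T,\T-s)\le|s|.
\end{equation}
The \textbf{repetitivity function}
$$\Rep(r)=\sup_{\T,\T'\in\Omega}\min\{|p|:\T-p\sim_r\T'\}$$
is finite and nondecreasing. For a function $g$ on $\Omega$ let
$$\var_r g=\sup\{|g(\T)-g(\T')|:\T\sim_r\T'\},$$
which is nonincreasing in $r$. We say that $g$ has \textbf{range} $r$ if $\var_rg=0$.

\subsection{Pattern-equivariant cohomology}\label{subsec:forms}
A \textbf{closed form} is a function $\omega:\Omega\to(\R^d)^*$ of finite range such that, for each $\T$, the $1$-form $\omega_{\T}(t)=\omega(\T-t)$ on $\R^d$ is smooth and closed. Such a function is continuous on $\Omega$. Its \textbf{primitive} $I_\omega(\T,t)=\int_0^t\omega_{\T}$ satisfies
\begin{equation}\label{eqn:cocycle}
I_\omega(\T,s+t)=I_\omega(\T,s)+I_\omega(\T-s,t).
\end{equation}
If $\omega$ has range $r$, then
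\begin{equation}\label{eqn:local}
\T\sim_{r+|t|}\T'\quad\Longrightarrow\quad \T-t\sim_r\T'-t\ \text{ and }\ I_\omega(\T,t)=I_\omega(\T',t).
\end{equation}
The form is \textbf{exact} if $I_\omega(\T,t)=u(\T-t)-u(\T)$ for some $u$ of finite range. The space of closed forms modulo exact forms is $H^1(\Omega;\R)$; it agrees with \v Cech cohomology \cite{KP}. When its dimension $b$ is finite, fix a $b$-dimensional space $V$ of closed forms containing one representative of each class. The elements of $V$ have a common range.

For $R>0$ define a norm on closed forms by
$$\|\omega\|_R=\sup\{|I_\omega(\T,t)|:\T\in\Omega,\ |t|\le R\}.$$
It is nondecreasing in $R$, and (\ref{eqn:cocycle}) gives
\begin{equation}\label{eqn:subadd}
\|\omega\|_{kR}\le k\|\omega\|_R\qquad(k\in\mathbb N).
\end{equation}

\subsection{Deformations}\label{subsec:deform}
Suppose that $\Omega$ is uniquely ergodic. Identify $H^1(\Omega;\R^d)$ with $V^d$, and regard $D=(\omega_1,\dots,\omega_d)\in V^d$ as the matrix-valued function on $\Omega$ with rows $\omega_i$. Let $\bar D$ be its average with respect to the invariant measure. The space of deformation classes is
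$$\mathcal M=\{D\in V^d:\det\bar D\ne0\}.$$
A representative $\dd$ of such a class is \textbf{good} if the maps $H_{\T}=I_{\dd}(\T,\cdot)$ are homeomorphisms of $\R^d$. In that case let $h(\T)$ be the tiling obtained by applying $H_{\T}$ to the tiles of $\T$. The \textbf{deformed tiling space} is $\Omega^{\dd}=h(\Omega)$. By (\ref{eqn:cocycle}),
\begin{equation}\label{eqn:timechange}
h(\T-t)=h(\T)-H_{\T}(t).
\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem 8.1]{JS}}]\label{lem:good}
Every $D\in\mathcal M$ has a good representative $\dd$ for which there are a constant $C$ and a continuous $u:\Omega\to\R^d$ of finite range such that:
\begin{enumerate}
\item $H_{\T}(t)=I_D(\T,t)+u(\T-t)-u(\T)$;
\item every $H_{\T}$ is a $C$-bi-Lipschitz diffeomorphism of $\R^d$;
\item if $r\ge C$ and $\T\sim_r\T'$, then $h(\T)\sim_{r/C}h(\T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(\T)$ and $\dd(\T)$ be the averages over $s\in B_L$ of $I_D(\T,s)$ and of $D(\T-s)$. Since $I_D(\T-t,s)=I_D(\T,t+s)-I_D(\T,t)$, the right side of (1) has derivative $\dd(\T-t)$. So $\dd$ is cohomologous to $D$ and (1) holds. By unique ergodicity, $L$ can be chosen so that $\|\bar D^{-1}\dd-\mathrm{Id}\|\le\frac12$ on $\Omega$. Then $\bar D^{-1}H_{\T}$ differs from the identity by a $\frac12$-Lipschitz map, which gives (2). If $r$ is large and $\T\sim_r\T'$, then by (\ref{eqn:local}) the maps $H_{\T}$ and $H_{\T'}$ agree on all tiles meeting $B_{r/2}$. Together with (2) this gives (3), after enlarging $C$.
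\end{proof}

By (\ref{eqn:timechange}) and items (2) and (3), the map $h$ is continuous.

\subsection{Random substitution tilings}\label{subsec:random}
A \textbf{uniformly expanding} rule $S_i$ dilates tiles by a factor $\theta_i^{-1}>1$ and cuts each dilated tile into tiles. Every prototile is assumed to occur in some $S_i(t_k)$, for each $i$. For $x\in\Sigma_N$ the \textbf{supertiles} are the patches $S_{x_1}\cdots S_{x_n}(t_k)$, and $\Omega_x$ is the set of tilings all of whose patches occur, up to translation, in supertiles. The rules are \textbf{compatible} if the prototiles are finite cell complexes and the tiles of every supertile meet along subcomplexes. What is used of this condition is that it gives finite local complexity.

Let $\sigma$ be the left shift (written $\sigma^{-1}$ in \cite{Tre}). An invariant measure $\mu$ is \textbf{minimal} if, for almost every $x$ and every $m$, there is $n>m$ such that each $S_{x_m}\cdots S_{x_n}(t_k)$ contains tiles of all types. Let $\mu$ be minimal and ergodic. It is standard \cite{FS,GM,ScT} that, for almost every $x$, the set $\Omega_x$ is a uniquely ergodic\footnote{Unique ergodicity is also a by-product of the argument; see Remark \ref{rem:UE}.} tiling space in which all supertiles occur, and that the substitution $S_{x_1}$ is a surjective map
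$$\Phi_x:\Omega_{\sigma x}\to\Omega_x.$$
Put $\Phi_x^{(n)}=\Phi_x\circ\cdots\circ\Phi_{\sigma^{n-1}x}$ and $L_n=(\theta_{x_1}\cdots\theta_{x_n})^{-1}$. By the definition of a substitution,
\begin{equation}\label{eqn:renorm}
\Phi_x^{(n)}(\T-t)=\Phi_x^{(n)}(\T)-L_nt,\qquad
\T\sim_r\T'\ \Longrightarrow\ \Phi_x^{(n)}(\T)\sim_{L_nr}\Phi_x^{(n)}(\T').
\end{equation}
Objects attached to $\Omega_x$ get a subscript, as in $\Rep_x$ and $\mathcal M_x$.

The \textbf{$r$-atlas} of $\Omega_x$ is the finite list of its patches of diameter at most $r$, up to translation. Whether a patch occurs in a supertile of a given level depends on finitely many coordinates of $x$. So the $r$-atlas takes countably many values, each on a measurable set of $x$. A closed form on $\Omega_x$ is given by a local rule, and for large $r$ the same rule defines a closed form on every $\Omega_y$ with the same $r$-atlas.

As in \cite{Tre}, the hypotheses of Theorem \ref{thm:main} concern the measurable bundle, of finite rank $b$, with fibers $H^1(\Omega_x;\R)$, and the cocycle $\Phi_x^*:H^1(\Omega_x;\R)\to H^1(\Omega_{\sigma x};\R)$ given by pulling back forms. The fibers may carry any measurable family of norms $|\cdot|$. Measurability means that the class defined by a fixed local rule has a norm which is a measurable function of $x$. The following part of the theorem of Oseledets will be used (see \cite[Chapters 3 and 4]{Arnold}, and \cite{FLQ} for cocycles which need not be invertible). If $\log^+\|\Phi_x^*\|\in L^1_\mu$, there are a constant $\chi>0$ and measurable projections $\Pi_x$ onto $Z_x^+$ such that, for almost every $x$ and all $n\ge n_0(x)$,
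\begin{equation}\label{eqn:oseledets}
\Phi_x^*\Pi_x=\Pi_{\sigma x}\Phi_x^*,\qquad |\Phi_x^{(n)*}v|\ge e^{\chi n}|v|\quad\text{for all }v\in Z_x^+.
\end{equation}

\section{Renormalization}\label{sec:renorm}

Consider the following conditions of repetitivity and growth on a tiling space.

\begin{itemize}
\item[(R)] For every integer $K\ge2$ and every $\eta>0$ there is $\ell=\ell(K,\eta)\in\mathbb N$ such that the set of integers $j\ge0$ with $\Rep(K^j)>K^{j+\ell}$ has upper density less than $\eta$.
\item[(G)] There are $\kappa\in(0,1]$ and a linear surjection $P:V\to\R^{d+1}$ such that
$$\|\omega\|_R\ge R^{\kappa}|P\omega|\qquad\text{for all }\omega\in V,\ R\ge1.$$
\end{itemize}

\begin{proposition}\label{prop:RG}
Under the hypotheses of Theorem \ref{thm:main}, almost every $\Omega_x$ satisfies (R) and (G), with $\ell(K,\eta)$ and $\kappa$ independent of $x$.
\end{proposition}

To prove (G), the norm of a class has to be compared with the size of a primitive.

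\begin{lemma}\label{lem:norms}
There is a finite measurable function $F$ such that, for almost every $y$, every closed form $\omega$ of range $1$ on $\Omega_y$ satisfies $|[\omega]|\le F(y)\|\omega\|_1$.
\end{lemma}

\begin{proof}
Mark an interior point in each prototile, and let the integer $a$ bound the diameters of the prototiles. Call $(\T,t)$ a \emph{step} if $0$ and $t$ are the marked points of two intersecting tiles of $\T$; then $|t|\le2a$. By (\ref{eqn:local}) and finite local complexity, the steps define only finitely many functionals $\omega\mapsto I_\omega(\T,t)$ on closed forms of range $1$. Choose among them a basis $p_1,\dots,p_k$ of their span, and choose closed forms $\beta_1,\dots,\beta_k$ of range $1$ dual to this basis.

The form $\omega'=\omega-\sum p_i(\omega)\beta_i$ has integral zero along every step. Any two tiles of a tiling are joined by a chain of intersecting tiles, so $I_{\omega'}(\T,\cdot)$ takes a single value $-u(\T)$ on the marked points of $\T$. The function $u$ has range $a+1$, and (\ref{eqn:cocycle}) gives $I_{\omega'}(\T,t)=u(\T-t)-u(\T)$. Thus $\omega'$ is exact. Since $|p_i(\omega)|\le2a\|\omega\|_1$, we may take $F(y)=2a\sum|[\beta_i]|$. The $p_i$ and the local rules for the $\beta_i$ can be chosen to depend only on the $r$-atlas of $\Omega_y$, for a fixed large $r$. Hence $F$ is measurable.
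\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RG}]
Let $\Lambda=\max_i\theta_i^{-1}$.

\emph{Condition} (R). Since $\Phi_x^{(n)}$ is onto, (\ref{eqn:renorm}) gives $\Rep_x(L_n)\le L_n\Rep_{\sigma^nx}(1)$. Let $n(j)$ be the least $n\ge0$ with $L_n\ge K^j$. Then $L_{n(j)}\le\Lambda K^j$, so
$$\Rep_x(K^j)\le\Lambda K^j\,\Rep_{\sigma^{n(j)}x}(1).$$
For some $C$ depending only on $K$ and the $\theta_i$, we have $n(j)\le Cj$, and $j\mapsto n(j)$ is at most $C$-to-one. The set $Y_A=\{y:\Rep_y(1)>A\}$ is determined by an atlas, so it is measurable, and $\mu(Y_A)\to0$ as $A\to\infty$. Choose $A\in\mathbb N$ with $C^2\mu(Y_A)<\eta$, and then $\ell$ with $K^\ell\ge\Lambda A$. If $\Rep_x(K^j)>K^{j+\ell}$, then $\sigma^{n(j)}x\in Y_A$. By Birkhoff's theorem, for almost every $x$ these $j$ have upper density at most $C^2\mu(Y_A)$. Only countably many sets $Y_A$ are involved, so one set of $x$ of full measure serves for all $K$ and $\eta$.

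\emph{Condition} (G). Let $\omega\in V$. By (\ref{eqn:renorm}), its pullback $\omega_n=L_n\,\omega\circ\Phi_x^{(n)}$ to $\Omega_{\sigma^nx}$ satisfies
$$I_{\omega_n}(\T,t)=I_\omega(\Phi_x^{(n)}(\T),L_nt),$$
so $\|\omega_n\|_1\le\|\omega\|_{L_n}$. It has range $1$ as soon as $L_n$ exceeds the common range of the forms in $V$. For all large $n$, therefore, (\ref{eqn:oseledets}) and Lemma \ref{lem:norms} give
$$e^{\chi n}|\Pi_x[\omega]|\le|\Pi_{\sigma^nx}[\omega_n]|\le\|\Pi_{\sigma^nx}\|\,F(\sigma^nx)\,\|\omega\|_{L_n}\qquad(\omega\in V).$$
Fix a set of positive measure on which $\|\Pi_y\|F(y)$ is bounded. By Birkhoff's theorem, for almost every $x$ and all large $k$, the orbit of $x$ visits this set at some time $n\in[k/2,k]$. Take $k=\lfloor\log R/\log\Lambda\rfloor$, so that $L_n\le R$. With $\kappa=\min\{1,\chi/(2\log\Lambda)\}$ we obtain
$$R^\kappa|\Pi_x[\omega]|\le C_x\|\omega\|_R\qquad(\omega\in V)$$
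for all large $R$. As $\|\cdot\|_1$ is a norm on the finite-dimensional space $V$, this holds for all $R\ge1$ after enlarging $C_x$. Since $\dim Z_x^+>d$, we can define $P$ by following $\omega\mapsto\Pi_x[\omega]$ with a surjection $Z_x^+\to\R^{d+1}$ of norm at most $1/C_x$.
\end{proof}

\section{A quantitative Veech criterion by averaging}\label{sec:criterion}

From now on $\Omega$ is any uniquely ergodic tiling space with $b<\infty$ which satisfies (R) and (G). Note that $b\ge d+1$. Fix, in this order,
\begin{equation}\label{eqn:constants}
\delta=\frac{\kappa}{5b},\qquad K=\lceil30^{1/\delta}\rceil,\qquad\rho=\frac1{4K},\qquad\ell=\ell(K,\delta/4).
\end{equation}
For $\Omega=\Omega_x$ these numbers do not depend on $x$.

\begin{definition}\label{def:scales}
An integer $j\ge\ell$ is a \textbf{regular scale} if
$$\Rep(K^{j-\ell})\le K^j\qquad\text{and}\qquad\Rep(K^{j+2})\le K^{j+2+\ell}.$$
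A \textbf{$j$-return} is a pair $(\T,\tau)\in\Omega\times\R^d$ with $|\tau|\le2K^{j+1}$ and $\T-\tau\sim_{K^{j-\ell}}\T$. A closed form $\omega$ \textbf{cancels} at $j$ if $j$ is regular and some $j$-return satisfies $\dist(I_\omega(\T,\tau),\Z)>\rho$.
\end{definition}

By (R), for all large $n$,
\begin{equation}\label{eqn:regular}
\text{at most $\delta n/2$ of the integers in $[0,n)$ are not regular.}
\end{equation}

Fix a closed form $\omega$ and define operators on continuous functions $g:\Omega\to\mathbb C$ by
$$U_tg(\T)=\ee(I_\omega(\T,t))\,g(\T-t).$$
They preserve the supremum norm, and $U_{s+t}=U_sU_t$ by (\ref{eqn:cocycle}). Put
$$r_j=\tfrac12K^{j-\ell},\qquad Q_j=2K^{j+2+\ell},\qquad c=(r_j/Q_j)^d(1-\cos\pi\rho),\qquad q=2\ell+3.$$
The number $c\in(0,1)$ does not depend on $j$. If $\omega$ cancels at $j$, choose a $j$-return $(\T_0,\tau)$ which shows this, and define
$$\mathcal A_jg=\frac1{\Vol(B_{Q_j})}\int_{B_{Q_j}}\frac{U_tg+U_{t+\tau}g}2\,dt.$$

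\begin{lemma}\label{lem:cancel}
If $\omega$ has range $r_j$ and cancels at $j$, then $\|\mathcal A_jg\|_\infty\le(1-c)\|g\|_\infty+\var_{r_j}g$.
\end{lemma}

\begin{proof}
Write $r=r_j$, $Q=Q_j$ and $z=I_\omega(\T_0,\tau)$, and let $\T\in\Omega$. Since $2r+|\tau|\le K^{j+2}$ and $j$ is regular, there is $p$ with $|p|\le Q/2$ such that $\T_1=\T-p$ satisfies $\T_1\sim_{2r+|\tau|}\T_0$. By (\ref{eqn:local}), $\T_1-\tau\sim_{2r}\T_1$ and $I_\omega(\T_1,\tau)=z$. For $|s|\le r$ it follows from (\ref{eqn:cocycle}) and (\ref{eqn:local}) that
$$I_\omega(\T_1,\tau+s)=z+I_\omega(\T_1,s),\qquad|g(\T_1-\tau-s)-g(\T_1-s)|\le\var_rg.$$
At $t=p+s$ the integrand in $\mathcal A_jg(\T)$ therefore has modulus
$$\tfrac12|U_sg(\T_1)+U_{s+\tau}g(\T_1)|\le\tfrac12|1+\ee(z)|\,\|g\|_\infty+\var_rg\le\cos(\pi\rho)\|g\|_\infty+\var_rg.$$
These $t$ fill a proportion $(r/Q)^d$ of $B_Q$. For all other $t$ the modulus is at most $\|g\|_\infty$.
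\end{proof}

\begin{proposition}\label{prop:Veech}
Suppose that $\omega$ has range $r_m$ and cancels at $k$ or more scales in $[m,n)$. Then there is a probability measure $\nu$ on $B_{r_{n+q}}$ such that, for every continuous $g$,
$$\Big\|\int U_sg\,d\nu(s)\Big\|_\infty\le e^{-ck/q}\|g\|_\infty+c^{-1}\var_{r_m}g.$$
\end{proposition}

\begin{proof}
Among these scales choose $j_1<\dots<j_p$ in one residue class modulo $q$, with $p\ge k/q$. Set $g_0=g$ and $g_i=\mathcal A_{j_i}g_{i-1}$. The operator $\mathcal A_j$ is an average of operators $U_t$ with
$$|t|\le Q_j+2K^{j+1}\le r_{j+q}-r_j.$$
So $g_p=\int U_sg\,d\nu(s)$ for a probability measure $\nu$ on $B_{r_{n+q}}$. Moreover, (\ref{eqn:local}) shows that $\var_{r_{j+q}}\mathcal A_jg'\le\var_{r_j}g'$ for $j\ge m$ and any continuous $g'$. By induction, $\var_{r_{j_i}}g_{i-1}\le\var_{r_m}g$. Lemma \ref{lem:cancel} now gives $\|g_i\|_\infty\le(1-c)\|g_{i-1}\|_\infty+\var_{r_m}g$, and the bound follows by iteration.
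\end{proof}

\section{The Erd\H{o}s--Kahane method without integer matrices}\label{sec:EK}

By (\ref{eqn:subadd}), passing from one scale to the next multiplies the distance between two forms by at most $K$. In the absence of cancellation, $K$ can be replaced by $3$.

\begin{lemma}\label{lem:slow}
Let $j$ be a regular scale at which neither $\omega$ nor $\omega'$ cancels. If $\|\omega-\omega'\|_{K^j}\le\rho$, then $\|\omega-\omega'\|_{K^{j+1}}\le3\rho$.
\end{lemma}

\begin{proof}
Write $I=I_{\omega-\omega'}$, and let $\T\in\Omega$ and $|t|\le K^{j+1}$. By regularity there is $s$ with $|s|\le K^j$ and $\T-t-s\sim_{K^{j-\ell}}\T$. Then $(\T,t+s)$ is a $j$-return, so $I(\T,t+s)$ is within $2\rho$ of an integer. But $|I(\T,t+s)|\le2K\rho=\frac12$ by (\ref{eqn:subadd}), so in fact $|I(\T,t+s)|\le2\rho$. Hence
$$|I(\T,t)|\le|I(\T,t+s)|+|I(\T-t,s)|\le3\rho.$$
\end{proof}

Let $\mathcal E_n$ be the set of $\omega\in V$ with $\|\omega\|_1\le K^{\delta n}$ which cancel at no more than $\delta n/2$ scales in $[0,n)$.

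\begin{lemma}\label{lem:cover}
For all large $n$, the set $P(\mathcal E_n)\subset\R^{d+1}$ is covered by at most $(40K)^bK^{3b\delta n}$ balls of radius $K^{-\kappa n}$.
\end{lemma}

\begin{proof}
In any normed space of dimension $b$, a set of diameter at most $A\rho$, with $A\ge1$, can be cut into at most $(5A)^b$ pieces of diameter at most $\rho$. Indeed, by comparison of volumes, a maximal $\rho/2$-separated subset has at most $(4A+1)^b$ points.

For $\omega\in\mathcal E_n$ let $J(\omega)$ be the set of integers in $[0,n)$ which are not regular or at which $\omega$ cancels. By (\ref{eqn:regular}) it has at most $\delta n$ elements. Fix one of its at most $2^n$ possible values $J$, and consider the forms in $\mathcal E_n$ with $J(\omega)=J$. For $j=0,\dots,n$ in turn, we cut this set into pieces of $\|\cdot\|_{K^j}$-diameter at most $\rho$.

For $j=0$, at most $(40K^{1+\delta n})^b$ pieces are needed. A piece at stage $j$ has $\|\cdot\|_{K^{j+1}}$-diameter at most $3\rho$ if $j\notin J$, by Lemma \ref{lem:slow}, and at most $K\rho$ if $j\in J$, by (\ref{eqn:subadd}). It is thus cut into at most $15^b$ or $(5K)^b$ pieces, respectively. Summing over $J$, the number of pieces at stage $n$ is at most
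$$2^n(40K^{1+\delta n})^b\,15^{bn}K^{b\delta n}\le(40K)^bK^{3b\delta n},$$
because $2\cdot15^b\le30^b\le K^{b\delta}$. By (G), the image under $P$ of each of these pieces has diameter at most $K^{-\kappa n}$.
\end{proof}

For $D=(\omega_1,\dots,\omega_d)\in V^d$ and $\lambda\in\R^d$, write $D(\lambda)=\sum_i\lambda_i\omega_i\in V$. The points $PD(\lambda)$ lie in a hyperplane of $\R^{d+1}$, and a typical hyperplane misses a small collection of small balls away from the origin. This is where the one extra positive exponent is used.

\begin{proposition}\label{prop:exclusion}
For almost every $D\in V^d$ the following holds for all large $n$: whenever $K^{-\delta n/2}\le|\lambda|\le K^{\delta n/2}$, the form $D(\lambda)$ cancels at more than $\delta n/2$ scales in $[0,n)$.
\end{proposition}

\begin{proof}
It suffices to treat $D\in W^d$, where $W$ is a ball in $V$. Implied constants do not depend on $n$. Put $B=K^{\delta n/2}$ and $\epsilon=K^{-\kappa n}$. Choose an $\epsilon$-dense subset of $\{B^{-1}\le|\lambda|\le B\}$ with $O((B/\epsilon)^d)$ points.

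Suppose that the assertion fails for $D$ and $\lambda$ at a large $n$. Since $\|D(\lambda)\|_1=O(B)$, we have $D(\lambda)\in\mathcal E_n$. So for some point $\lambda'$ of the chosen subset, $PD(\lambda')$ lies within $O(\epsilon)$ of the center of one of the balls in Lemma \ref{lem:cover}. Fix $\lambda'$ and this center. Some coordinate satisfies $|\lambda_i'|\ge1/(B\sqrt d)$. Once the $\omega_k$ with $k\ne i$ are given, $P\omega_i$ is confined to a ball of radius $O(B\epsilon)$ in $\R^{d+1}$. As $P$ is onto, Fubini's theorem shows that these $D\in W^d$ form a set of measure $O((B\epsilon)^{d+1})$.

The $D\in W^d$ for which the assertion fails at $n$ therefore lie in a set of measure at most a constant times
$$K^{3b\delta n}(B/\epsilon)^d(B\epsilon)^{d+1}=K^{3b\delta n}B^{2d+1}\epsilon\le K^{(4b\delta-\kappa)n}=K^{-b\delta n}.$$
This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

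\section{Proof of the main theorem}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:RG}, the last two sections apply to $\Omega=\Omega_x$ for almost every $x$. The exponents
$$\alpha=\frac{c\delta}{8q\log K}\le\frac\delta8,\qquad\vartheta=\frac5\delta$$
do not depend on $x$. Let $D\in\mathcal M$ satisfy Proposition \ref{prop:exclusion}, and take $\dd$ and $u$ from Lemma \ref{lem:good}. Below, the constants $C$ and the meaning of ``large'' may depend on $x$ and $\dd$, but not on $f$, $\T$, $\lambda$ or $B$. It is enough to consider large $R$, since (\ref{eqn:main}) is trivial for bounded $R$.

\emph{Undoing the deformation.} Let $U_t$ be the operators twisted by $\omega=D(\lambda)$, and define a continuous function on $\Omega$ by
$$g=\ee(\langle\lambda,u\rangle)\,|\det\dd|\;f\circ h.$$
The first two factors have finite range, independently of $\lambda$. So Lemma \ref{lem:good}(3) and (\ref{eqn:metric}) give, for large $r$,
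\begin{equation}\label{eqn:g}
\|g\|_\infty\le C\|f\|_{\Lip},\qquad\var_rg\le C\|f\|_{\Lip}/r.
\end{equation}
Every tiling in $\Omega^{\dd}$ is $h(\T)$ for some $\T\in\Omega$. Put $E=H_{\T}^{-1}(C_R(0))$. Changing variables by $H_{\T}$, and using (\ref{eqn:timechange}) and Lemma \ref{lem:good}(1), we get
\begin{equation}\label{eqn:change}
\mathcal S_R^{h(\T)}(f,\lambda)=\ee(-\langle\lambda,u(\T)\rangle)\int_EU_tg(\T)\,dt.
\end{equation}

\emph{Cancellation.} Let $n=\lfloor\log R/(2\log K)\rfloor$ and $m=\lfloor\delta n/4\rfloor$. For large $R\ge B^\vartheta$ we have $B\le R^{\delta/5}\le K^{\delta n/2}$, and all forms in $V$ have range $r_m$. By Proposition \ref{prop:exclusion}, $\omega$ cancels at $\delta n/4$ or more scales in $[m,n)$. Proposition \ref{prop:Veech} and (\ref{eqn:g}) give a probability measure $\nu$ on $B_{C\sqrt R}$ such that $\tilde g=\int U_sg\,d\nu(s)$ satisfies
\begin{equation}\label{eqn:small}
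\|\tilde g\|_\infty\le C\|f\|_{\Lip}\big(e^{-c\delta n/(4q)}+K^{-\delta n/4}\big)\le C\|f\|_{\Lip}R^{-\alpha}.
\end{equation}

\emph{The boundary.} Replacing $g$ by $U_sg$ in the integral in (\ref{eqn:change}) amounts to replacing $E$ by $E+s$. By Lemma \ref{lem:good}(2), $\Vol(E)\le CR^d$, and $H_{\T}$ maps $E\mathbin{\triangle}(E+s)$ into the $C|s|$-neighborhood of $\partial C_R(0)$. For $s$ in the support of $\nu$ this symmetric difference thus has volume at most $CR^{d-1/2}$. Averaging over $s$,
\begin{equation}\label{eqn:boundary}
\Big|\int_EU_tg(\T)\,dt\Big|\le CR^d\|\tilde g\|_\infty+CR^{d-1/2}\|g\|_\infty.
\end{equation}
Since $\alpha<\frac12$, the estimates (\ref{eqn:g})--(\ref{eqn:boundary}) prove (\ref{eqn:main}).

\emph{The local dimension.} This is Hof's argument \cite{Hof}. By the spectral theorem, and because $|\sin y|\ge2|y|/\pi$ for $|y|\le\pi/2$,
\begin{equation}\label{eqn:Hof}
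\|\mathcal S_R(f,\lambda)\|_{L^2}^2=\int_{\R^d}\prod_{i=1}^d\frac{\sin^2(2\pi R(z_i-\lambda_i))}{\pi^2(z_i-\lambda_i)^2}\,d\mu_f(z)\ge R^{2d}\mu_f\big(B_{1/(4R)}(\lambda)\big).
\end{equation}
For fixed $\lambda\ne0$ and all large $R$, (\ref{eqn:main}) gives $\mu_f(B_{1/(4R)}(\lambda))\le C\|f\|_{\Lip}^2R^{-2\alpha}$. Hence $d_f^-(\lambda)\ge2\alpha$.
\end{proof}

\section{Uniform rates of weak mixing}\label{sec:uniform}

Keep the notation of \S\ref{sec:proofs}. The same averaging handles $\lambda=0$, with the oscillation $\osc g=\max g-\min g$ in place of the supremum norm.

\begin{lemma}\label{lem:untwisted}
If $f:\Omega^{\dd}\to\R$ is Lipschitz and has zero average, then $|\mathcal S_R^{\T}(f,0)|\le C\|f\|_{\Lip}R^{d-\alpha}$ for all $\T\in\Omega^{\dd}$ and $R\ge1$.
\end{lemma}

\begin{proof}
For a regular scale $j$ and a real continuous $g$ on $\Omega$, let $\mathcal A_j^0g(\T)$ be the average of $g(\T-t)$ over $t\in B_{Q_j}$. Given $\T,\T'\in\Omega$, there is $p$ with $|p|\le Q_j/2$ and $\T'-p\sim_{2r_j}\T$. Compare the part of the average for $\T$ over $B_{r_j}$ with the part of the average for $\T'$ over $p+B_{r_j}$, and bound the remaining parts by the oscillation. This gives
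$$\osc\mathcal A_j^0g\le(1-c)\osc g+\var_{r_j}g.$$
By (\ref{eqn:regular}), for large $n$ there are at least $\delta n/4$ regular scales in $[m,n)$, where $m=\lfloor\delta n/4\rfloor$. The iteration in Proposition \ref{prop:Veech}, with $\omega=0$ and the operators $\mathcal A_j^0$, yields a probability measure $\nu$ on $B_{r_{n+q}}$ such that $\tilde g=\int g\circ\varphi_s\,d\nu(s)$ satisfies
\begin{equation}\label{eqn:osc}
\osc\tilde g\le e^{-c\delta n/(4q)}\osc g+c^{-1}\var_{r_m}g.
\end{equation}
The functions $g$ and $\tilde g$ have the same average $\bar g$, so $\|\tilde g-\bar g\|_\infty\le\osc\tilde g$.

Now take $g=|\det\dd|\,f\circ h$, choose $n$ as in \S\ref{sec:proofs}, and apply (\ref{eqn:boundary}) to $g-\bar g$. By (\ref{eqn:g}), (\ref{eqn:change}) and (\ref{eqn:osc}),
$$|\mathcal S_R^{h(\T)}(f,0)-\bar g\Vol(E)|\le C\|f\|_{\Lip}R^{d-\alpha}\qquad(\T\in\Omega).$$
We have $\Vol(E)\ge R^d/C$. If $\bar g$ were nonzero, $\mathcal S_R(f,0)$ would be everywhere positive or everywhere negative for large $R$, although it has zero average. So $\bar g=0$.
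\end{proof}

\begin{remark}\label{rem:UE}
The derivation of (\ref{eqn:osc}) uses only (R), and its right side tends to $0$ as $n\to\infty$ for every continuous $g$. All invariant probability measures therefore give $g$ the same integral. Thus (R) implies unique ergodicity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $B=R^{1/\vartheta}$. For $B^{-1}\le|\lambda|\le B$ the bound on $\mathcal S_R^{\T}(f,\lambda)$ follows from Theorem \ref{thm:main}.

For $|\lambda|>B$, translation by $s=\lambda/(2|\lambda|^2)$ reverses the sign of the character. Adding the integral to its translated form and using (\ref{eqn:metric}) gives
$$2|\mathcal S_R^{\T}(f,\lambda)|\le C\|f\|_{\Lip}(R^d+R^{d-1})|s|\le C\|f\|_{\Lip}R^dB^{-1}.$$

For $|\lambda|<B^{-1}$, cut $C_R(0)$ into equal cubes of side between $2\sqrt B$ and $4\sqrt B$. On each of them the character varies by at most $CB^{-1/2}$. Applying Lemma \ref{lem:untwisted} on each cube gives
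$$|\mathcal S_R^{\T}(f,\lambda)|\le C\|f\|_{\Lip}R^d(B^{-\alpha/2}+B^{-1/2})\le C\|f\|_{\Lip}R^{d-\alpha'}.$$
This proves the first estimate, and (\ref{eqn:Hof}) gives the bound on the local dimension.

Finally, write $\langle f\circ\varphi_t,g\rangle=\int e^{2\pi\imath\langle\lambda,t\rangle}\,d\mu_{f,g}(\lambda)$, where the complex measure $\mu_{f,g}$ has total variation at most $\|f\|_{L^2}\|g\|_{L^2}$. Then
$$\int_{C_R(0)}|\langle f\circ\varphi_t,g\rangle|^2\,dt=\int_{\R^d}\langle\mathcal S_R(f,\lambda),g\rangle\,d\overline{\mu_{f,g}}(\lambda)\le C\|f\|_{\Lip}^2\|g\|_{L^2}^2R^{d-\alpha'},$$
and the second estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
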